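\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cupl}{\operatorname{cupl}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\slope}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Concentration of solutions for a fractional elliptic equation in $\R^N$ at general critical sets of the potential via domain variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, multiplicity and concentration of positive solutions of
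$$
\e^{2s}(-\Delta)^s u+V(x)u=f(u)\quad\mbox{in }\R^N,
$$
where $\e>0$ is small, $s\in(0,1)$, $N>2s$, and $f$ is a merely continuous nonlinearity of Berestycki--Lions type. The solutions have one peak near each of finitely many prescribed, homologically nontrivial, isolated critical sets of $V$. These may be minima, maxima or saddles, degenerate or not. If $f$ is flat enough at the origin, $V$ may decay at infinity or have compact support.
\end{abstract}

\section{Introduction}

Let $s\in(0,1)$ and $N>2s$. Looking for standing waves $\psi(x,t)=e^{-iEt/\e}u(x)$ of the fractional Schr\"odinger equation
$$
i\e\,\partial_t\psi=\e^{2s}(-\Delta)^s\psi+(V(x)+E)\psi-f(|\psi|)\frac{\psi}{|\psi|},
\eqno{(NLS)}
$$
one is led to the problem
$$
\e^{2s}(-\Delta)^su+V(x)u=f(u),\qquad u>0\quad\mbox{in }\R^N.
\eqno{(P_\e)}
$$
We ask at which critical points of $V$, and for which $f$, its solutions can concentrate as $\e\to0$.

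For $s=1$ the subject goes back to \cite{FW,R}. Concentration at local minima was obtained by del Pino and Felmer \cite{dPF96}, and by Byeon and Jeanjean \cite{BJ} under the conditions of Berestycki and Lions \cite{BL}; see \cite{CJT} for multiplicity. Maxima and saddles are harder when the limit equation is not known to be nondegenerate. They were treated in \cite{dPF02,DPR} and, for Berestycki--Lions nonlinearities, by Byeon and Tanaka \cite{BT}, Cingolani and Tanaka \cite{CT} and Zhang \cite{Z}.

For $s\in(0,1)$, Alves and Miyagaki \cite{AM} found one solution concentrating in a well of $V$. They assume that $V$ is bounded, that the bottom of the well is at the level $\inf V>0$, that $f$ satisfies the Ambrosetti--Rabinowitz condition, and that $f(t)/t$ is increasing. More general $f$ were considered by Ambrosio \cite{Amb} and by Seok \cite{Seok}, who constructed solutions with peaks in several wells. Cingolani and Gallo \cite{CG} obtained $\cupl(K)+1$ solutions concentrating at a set $K$ of local minima, where $\cupl$ is the cup-length. They take $N\geq2$ and a Berestycki--Lions nonlinearity which, if $s\le1/2$, is locally H\"older continuous with exponent larger than $1-2s$. See \cite{Gallo} for critical growth and \cite{ADP,DPY} for decaying potentials. All these results concern minima. For other critical points, the concentration results we know of \cite{CZ,DdPW,Chen,DFGX} are for $f(t)=t^p$, and rest on the nondegeneracy of the ground state \cite{FLS}.

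Here we treat general critical sets and general nonlinearities together. Let $K_1,\dots,K_k$ be nonempty, pairwise disjoint compact sets, with $V=m_i>0$ on $K_i$. Put $2^*=2N/(N-2s)$ and $F(t)=\int_0^tf$. We assume that $f$ is continuous, that $f(t)=0$ for $t\le0$, and that

\medskip
\noindent$(f_1)$\quad $f(t)/t\to0$ as $t\to0$;

\smallskip
\noindent$(f_2)$\quad $f(t)/t^{2^*-1}\to0$ as $t\to+\infty$;

\smallskip
\noindent$(f_3)$\quad for each $i$ there is $t>0$ with $F(t)>m_it^2/2$.

\medskip
\noindent Write $\jb{x}=(1+|x|^2)^{1/2}$. The global assumption on the potential, which also fixes a decay exponent $\sigma$, is the following.

\medskip
\noindent$(V_0)$\quad $V$ is continuous, bounded and nonnegative, and one of three cases holds.
\begin{itemize}
\item[(a)] $\inf V>0$. We put $\sigma=N+2s$.
\item[(b)] $\inf\jb{x}^{\alpha}V>0$ for some $\alpha\in(0,2s]$, and $f(t)=O(t^p)$ as $t\to0^+$ for some $p>\frac{N+2s}{N+2s-\alpha}$. We fix $\sigma\ne N$ with $\max\{\frac{\alpha}{p-1},\frac N2\}<\sigma<N+2s-\alpha$.
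\item[(c)] $f(t)=O(t^p)$ as $t\to0^+$ for some $p>\frac N{N-2s}$. We fix $\sigma$ with $\max\{\frac{2s}{p-1},\frac{N-2s}2\}<\sigma<N-2s$.
\end{itemize}
The thresholds for $p$ are those of Deng, Peng and Yang \cite{DPY}, whose nonexistence results for pure powers show that they cannot be lowered.

The profiles of the peaks will solve the limit equation
\begin{equation}\label{lim}
(-\Delta)^sU+aU=f(U),\qquad U\in H^s(\R^N),
\end{equation}
where $a>0$. With $[u]=|(-\Delta)^{s/2}u|_2$, set
$$
\cF_a(u)=\int\Big(F(u)-\frac a2u^2\Big),\quad L_a(u)=\frac12[u]^2-\cF_a(u),\quad P_a(u)=\frac{N-2s}2[u]^2-N\cF_a(u).
$$
By a \emph{ground state} we mean a minimizer of $L_a$ on $\{u\neq0:P_a(u)=0\}$.

We suppose that each $K_i$ has an open neighborhood $\Lambda_i$ satisfying one of two conditions. The main one is

\medskip
\noindent$(V_1)$\quad $V\in C^1(\Lambda_i)$ and $K_i=\{x\in\Lambda_i:\ \nabla V(x)=0,\ V(x)\le m_i\}$.

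\medskip
\noindent It requires nothing more of $f$. The alternative serves only to include wells of potentials that are not differentiable:

\medskip
\noindent$(V_2)$\quad $V>m_i$ on $\Lambda_i\setminus K_i$, and $f$ satisfies $(f_4)$ below.

\smallskip
\noindent$(f_4)$\quad Either $f(t)/t$ is strictly increasing on $(0,\infty)$, or for every $a>0$ all solutions of \eqref{lim} satisfy the Pohozaev identity $P_a(U)=0$.

\medskip
Some topological condition is needed, to rule out points such as the origin for $V=m+x_1^3$ in dimension one. Let $H^*$ be singular cohomology over a fixed field, and let $K$ be compact with $V=m$ on $K$. For an open set $O\supset K$ put $O^-=O\cap\{V<m\}$. We define $\ell(K)$ as the largest $\ell\ge1$ for which there are an open set $O\supset K$, a class $\xi\in H^*(O,O^-)$, and classes $\omega_1,\dots,\omega_{\ell-1}\in H^*(O)$ of positive degree, such that
\begin{equation}\label{ell}
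(\xi\smile\omega_1\smile\dots\smile\omega_{\ell-1})|_{(O_1,O_1^-)}\ne0\quad\mbox{for every open $O_1$ with }K\subset O_1\subset O.
\end{equation}
If there is no such $\ell$, we put $\ell(K)=0$. The following standard examples are checked at the end of Section 3.
\begin{itemize}
\item If $V>m$ near $K$, outside $K$, then $\ell(K)=\cupl(K)+1$.
\item If $V<m$ near $K$, outside $K$, then $\ell(K)\ge1$.
\item If $V$ is smooth near $K$ and $K$ is a connected critical manifold, nondegenerate in the sense of Bott and of any index, then $\ell(K)=\cupl(K)+1$ over $\mathbb Z_2$.
\item If $x_0$ is an isolated critical point with a nonzero critical group, then $\ell(\{x_0\})=1$. This covers all nondegenerate critical points and, for $V\in C^2$, all isolated zeros of $\nabla V$ with nonzero local degree.
\end{itemize}

\begin{thm}\label{main}
Assume $(f_1)$--$(f_3)$ and $(V_0)$. Suppose that each $K_i$ satisfies $(V_1)$ or $(V_2)$, and that $\ell(K_i)\ge1$. Then there is $\e_0>0$ such that, for every $\e\in(0,\e_0)$, problem $(P_\e)$ has at least
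$$
\ell=1+\sum_{i=1}^k\big(\ell(K_i)-1\big)
$$
positive solutions with the following properties. For each of them, $u_\e$, there are points $x_\e^i$ and ground states $U_\e^i$ of \eqref{lim} with $a=m_i$, lying in a fixed compact subset of $H^s(\R^N)$, such that
\begin{equation}\label{conc}
\dist(x^i_\e,K_i)\to0,\qquad \sup_{x\in\R^N}\Big|u_\e(x)-\sum_{i=1}^kU^i_\e\Big(\frac{x-x^i_\e}\e\Big)\Big|\to0\qquad\mbox{as }\e\to0,
\end{equation}
and
\begin{equation}\label{decay}
u_\e(x)\le C\sum_{i=1}^k\Big(1+\frac{|x-x_\e^i|}\e\Big)^{-N-2s}+C\e^N\jb{x}^{-\sigma}.
\end{equation}
In case {\rm(a)} the last term can be omitted. If $k=1$ and $x_\e$ is a global maximum point of $u_\e$, then $\dist(x_\e,K_1)\to0$, and so $V(x_\e)\to m_1$.
\end{thm}

Taking $k=1$, case (a) and $(V_2)$, one recovers the main theorem of \cite{AM}. One also recovers \cite[Theorem 1.1]{CG}, whose hypotheses imply the Pohozaev identity by \cite[Proposition 1.1]{BKS}. To our knowledge, concentration at maxima and saddles under Berestycki--Lions conditions is new for every $s\in(0,1)$, even for one peak, smooth $f$ and $\inf V>0$. For wells of a $C^1$ potential, the theorem removes the H\"older condition of \cite{CG}. We do not consider critical growth, unbounded potentials, or several peaks at the same $K_i$.

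As in \cite{BJ}, we work near a set of approximate solutions. Near a saddle the derivative of the energy has no lower bound independent of $\e$ on the boundary of such a neighborhood, because a peak can slide. For $s=1$ this is overcome by adding a translation flow and controlling the tails of the functions along the deformation \cite{BT,CT}, or by an $H^2$ estimate \cite{Z}. In our case the tails decay only polynomially, and for $s\le1/2$ we have neither differentiability of solutions nor the Pohozaev identity. We therefore change the distance on the energy space, so that localized translations and dilations of $\R^N$ move functions at speed at most one. The new distance is complete and induces the usual topology (Lemma \ref{metric}). The slope of the energy with respect to it detects both $\nabla V$ and $P_a$, and has the required uniform lower bound (Corollary \ref{annulus}). The critical point theory of \cite{CDM} then applies, with no separate control of the tails.

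Several ingredients are borrowed. The use of translations and dilations as additional directions of descent comes from \cite{BT,CT} and \cite{HT,IT}. The center of mass is a variant of the one in \cite{BT}. The invariant neighborhood and the use of cup products follow \cite{CJT,CG}. The truncation of $f$ is that of \cite{dPF96,AM}, combined with the Hardy inequality as in \cite{MVS,ADP,DPY}.

We recall some facts about fractional Sobolev spaces, see \cite{DNPV,FS}. For a suitable $c_{N,s}>0$,
$$
[u]^2=\iint|\nabla^su|^2\,dx\,dy,\qquad\mbox{where}\quad\nabla^su(x,y)=c_{N,s}\frac{u(x)-u(y)}{|x-y|^{(N+2s)/2}}.
$$
The space $\cD^s=\{u\in L^{2^*}(\R^N):[u]<\infty\}$ is a Hilbert space with norm $[\,\cdot\,]$. It embeds compactly in $L^2_{loc}$, we have $H^s=\cD^s\cap L^2$, and the Sobolev and Hardy inequalities read
$$
|u|_{2^*}^2+\int|x|^{-2s}u^2\le C[u]^2 .
$$
A solution of $(P_\e)$ means a continuous weak solution in $\cD^s$ with $\int Vu^2<\infty$. By \eqref{decay}, our solutions belong to $H^s$ in cases (a) and (b). Replacing $u(x)$ by $u(\e x)$ turns $(P_\e)$ into
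$$
(-\Delta)^su+V(\e x)u=f(u),\qquad u>0\quad\mbox{in }\R^N.\eqno{(P_\e)'}
$$

\noindent\textbf{Notation.}
\begin{itemize}
\item $|\cdot|_q$ is the norm of $L^q(\R^N)$. Integrals with no domain are over $\R^N$.
\item $C$ stands for positive constants independent of $\e$, and $\e\le1$ is always taken small enough.
\item $K^r=\{x:\dist(x,K)\le r\}$, $B_r=B_r(0)$ and $t^+=\max\{t,0\}$.
\end{itemize}

\section{The method of domain variations}

We begin with the limit equation. By $(f_1)$ and $(f_2)$,
\begin{equation}\label{Fbound}
\cF_{m_i}(u)\le-\frac{m_i}4|u|_2^2+C[u]^{2^*}.
\end{equation}
By $(f_3)$, $\cF_{m_i}$ is positive at a function that equals a suitable constant on a large ball and falls to zero in a layer of width one. Hence
$$
\kappa_i=\sup_{u\in H^s\setminus\{0\}}\cF_{m_i}(u)/[u]^{2^*}\in(0,\infty).
$$
This quotient is invariant under translations and dilations. Put $\lambda_i(T)=T/2-\kappa_iT^{2^*/2}$ for $T\geq0$. Then
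\begin{equation}\label{Llambda}
L_{m_i}(u)\ge\lambda_i([u]^2),
\end{equation}
with equality at the maximizers of the quotient. The function $\lambda_i$ has a strict global maximum at $T_i=(2^*\kappa_i)^{-2/(2^*-2)}$. We set
$$
c_i=\lambda_i(T_i)=\frac sNT_i,\qquad c_*=c_1+\dots+c_k.
$$

\begin{lem}\label{limit}
i) Ground states for $a=m_i$ exist. They are the maximizers of the quotient with $[U]^2=T_i$, they have energy $c_i$, and they solve \eqref{lim}. The set $S_i$ of ground states for which $y\mapsto|U|_{L^2(B_1(y))}$ is largest at $y=0$ is compact in $H^s$.

\noindent ii) Let $a\ge m_i$ and $v\in H^s\setminus\{0\}$. Suppose that $P_a(v)=0$, or that $(f_4)$ holds and $v$ solves \eqref{lim}. Then $L_a(v)\ge c_i$. Equality implies that $a=m_i$ and that $v$ is a translate of an element of $S_i$.
\end{lem}

\begin{proof}
We drop the index $i$. Let $(u_n)$ be a maximizing sequence for $\kappa$ with $[u_n]^2=T$. It is bounded in $H^s$ by \eqref{Fbound}. Fix $q\in(2,2^*)$. For every $\eta>0$ we have $|F(t)|\le\eta(t^2+|t|^{2^*})+C_\eta|t|^q$, so $|u_n|_q$ stays away from zero. By Lions' lemma (see \cite{FQT}), after translations and along a subsequence, $u_n\rightharpoonup u\ne0$. The Brezis--Lieb lemma \cite{BrL} gives
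$$
\kappa T^{2^*/2}=\cF_m(u)+\lim\cF_m(u_n-u)\le\kappa\big([u]^{2^*}+(T-[u]^2)^{2^*/2}\big).
$$
Since $2^*>2$, this forces $[u]^2=T$, so $[u_n-u]\to0$. It also gives $\lim\cF_m(u_n-u)\ge0$, and then $|u_n-u|_2\to0$ by \eqref{Fbound}. Thus maximizers with $[u]^2=T$ exist and form a compact set up to translations. The normalization in $S$ keeps the translations bounded. These maximizers satisfy $P_m=0$ and $L_m=c$. They solve \eqref{lim} because they minimize $L_m(u)-\lambda([u]^2)$ and $\lambda'(T)=0$.

If $a\ge m$, $v\ne0$ and $P_a(v)=0$, then
$$
[v]^2=2^*\cF_a(v)\le2^*\cF_m(v)\le2^*\kappa[v]^{2^*}.
$$
So $L_a(v)=\frac sN[v]^2\ge c$, with equality only if $a=m$ and $v$ is a maximizer with $[v]^2=T$. This proves i), and it proves ii) whenever $P_a(v)=0$.

It remains to consider a solution $v$ when $f(t)/t$ is strictly increasing. Testing with $\min\{v,0\}$ gives $v\geq0$, and
$$
\frac d{dt}L_a(tv)=t\int_{\{v>0\}}\Big(\frac{f(v)}v-\frac{f(tv)}{tv}\Big)v^2.
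$$
So $L_a(tv)$ has a strict maximum at $t=1$ and tends to $-\infty$. Now $P_m(tv)=NL_m(tv)-s[tv]^2$ is negative for large $t$, and positive for small $t$ by \eqref{Fbound}. At a zero $t>0$ we get $c\le L_m(tv)\le L_a(tv)\le L_a(v)$. Equality forces $a=m$ and $t=1$, so $v$ is a ground state.
\end{proof}

Next we set up the auxiliary problem. Shrinking the $\Lambda_i$, we may assume that they are bounded, have disjoint closures, and carry classes as in \eqref{ell} with $O=\Lambda_i$ and $\ell=\ell(K_i)$. We may also assume that $V\ge v_0>0$ on $\Lambda=\bigcup\Lambda_i$. In case (a) we take $v_0=\inf V$. Put $\Lambda_\e=\Lambda/\e$ and
$$
W_\e(x)=V(\e x)+\e^{2s}\jb{\e x}^{-2s},\qquad\Psi_\e(x)=\jb{\e x}^{-\sigma},\qquad b_\e=\e^{N-2s}\Psi_\e,
$$
$$
h_\e(x)=\sup_{0<t\le b_\e(x)}\frac{|f(t)|}t .
$$
We will use the estimate \cite[Lemma 2.1]{BV}
\begin{equation}\label{BV}
|(-\Delta)^s\jb{x}^{-\gamma}|\le C_\gamma\jb{x}^{-\min\{\gamma,N\}-2s}\qquad(\gamma>0,\ \gamma\ne N).
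\end{equation}

\begin{lem}\label{weights}
i) $h_\e/W_\e\to0$ uniformly as $\e\to0$, and also as $|x|\to\infty$ for fixed $\e$.

\noindent ii) There is $c_0>0$ such that, for small $\e$,
$$
\big((-\Delta)^s+V(\e x)\big)\Psi_\e\ge c_0W_\e\Psi_\e\qquad\mbox{and}\qquad W_\e\Psi_\e\ge c_0\,\e^{2s}\jb{\e x}^{-N-2s}.
$$
\end{lem}

\begin{proof}
In case (a), i) follows from $(f_1)$. In the other cases $h_\e\le C\e^{(N-2s)(p-1)}\jb{\e x}^{-\sigma(p-1)}$. In case (b) we use $\sigma(p-1)>\alpha$. In case (c) we use $(N-2s)(p-1)>\sigma(p-1)>2s$.

The second inequality in ii) follows from the upper bound on $\sigma$. In cases (a) and (b) we have $W_\e\le CV(\e x)$, and \eqref{BV} gives $|(-\Delta)^s\Psi_\e|\le C\e^{2s}V(\e x)\Psi_\e$. This proves the first inequality in those cases. In case (c), let $\gamma=(N-2s-\sigma)/2>0$. With positive constants $A_1,A_2$,
$$
\jb{x}^{-\sigma}=A_1\int_0^\infty\frac{t^{\gamma-1}\,dt}{(1+t+|x|^2)^{\frac{N-2s}2}},\qquad
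(-\Delta)^s(r+|x|^2)^{-\frac{N-2s}2}=\frac{A_2\,r^s}{(r+|x|^2)^{\frac{N+2s}2}}.
$$
The second formula is the equation of the Sobolev extremals \cite{Lieb}. Using $(1+t)^s\ge t^s$, we find
$$
(-\Delta)^s\jb{x}^{-\sigma}\ge A_1A_2\int_0^\infty\frac{t^{\gamma+s-1}\,dt}{(t+\jb{x}^2)^{\frac{N+2s}2}}=A_3\jb{x}^{-\sigma-2s},\qquad A_3>0,
$$
and we conclude by scaling.
\end{proof}

Let $X_\e$ be the Hilbert space of those $u\in\cD^s$ for which
$$
\|u\|_\e^2=[u]^2+\int V(\e x)u^2<\infty,
$$
with scalar product $(\cdot,\cdot)_\e$. Truncation and mollification show that $C_c^\infty$ is dense in $X_\e$. We have $\|u\|_\e\le C\|u\|_{H^s}$ and, by the Hardy inequality,
\begin{equation}\label{hardy}
\int W_\e u^2\le C\|u\|_\e^2 .
\end{equation}
Define
$$
g_\e(x,t)=\begin{cases}f(t),&x\in\Lambda_\e,\\ f(\min\{t,b_\e(x)\}),&x\notin\Lambda_\e,\end{cases}
\qquad G_\e(x,t)=\int_0^tg_\e(x,r)\,dr .
$$
The auxiliary problem is
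$$
(-\Delta)^su+V(\e x)u=g_\e(x,u),\qquad u\in X_\e.\eqno{(AP)}
$$
A positive solution of $(AP)$ with $u\le b_\e$ outside $\Lambda_\e$ solves $(P_\e)'$.

Outside $\Lambda_\e$ we have $|g_\e(x,t)|\le h_\e(x)|t|$. So for each $\eta>0$ and all small $\e$,
\begin{equation}\label{growth}
|g_\e(x,t)|\le\eta W_\e(x)|t|+C_\eta|t|^{2^*-1}.
\end{equation}
Therefore the functional
$$
J_\e(u)=\frac12\|u\|_\e^2-\int G_\e(x,u)
$$
is of class $C^1$ on $X_\e$. Fixing $\eta$ small in \eqref{growth}, we also find $C_*$ such that, for all $w,r\in X_\e$,
\begin{equation}\label{cross}
\int\max_{0\le t\le1}|g_\e(x,w+tr)|\,|r|\le\frac18\|r\|_\e^2+C_*\|r\|_\e^{2^*}+C\int\big(W_\e|w|+|w|^{2^*-1}\big)|r| .
\end{equation}

\begin{lem}\label{PS}
For fixed small $\e$, every bounded sequence $(u_n)\subset X_\e$ with $J_\e'(u_n)\to0$ has a convergent subsequence.
\end{lem}

\begin{proof}
We may assume that $u_n\rightharpoonup u$, and it suffices to show that $\int g_\e(x,u_n)(u_n-u)\to0$. By Lemma \ref{weights} i) and \eqref{hardy}, the integral outside a large ball is small, uniformly in $n$. In the ball, $u_n\to u$ in $L^1$, and $|g_\e(x,t)|\le\eta|t|^{2^*-1}+C_\eta$ for every $\eta>0$ by $(f_2)$.
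\end{proof}

We now introduce the domain variations. Fix $\rho_0>0$ with $K_i^{2\rho_0}\subset\Lambda_i$ for all $i$, and $\zeta_i\in C_c^\infty(\Lambda_i)$ with $\zeta_i=1$ on $K_i^{2\rho_0}$. Let $\mathcal Y$ be the finite, possibly empty, set of vector fields
$$
\zeta_i(x)\mathbf e_1,\ \dots,\ \zeta_i(x)\mathbf e_N,\ \zeta_i(x)x\qquad\mbox{for those $i$ that satisfy }(V_1).
$$
Let $\Phi^Y_t$ be the flow of $Y$. For $r\le1$, let $\cG(r)$ consist of the identity and of all compositions $\Phi^{Y_1}_{t_1}\circ\dots\circ\Phi^{Y_n}_{t_n}$ with $Y_j\in\mathcal Y$ and $\sum|t_j|\le r$. This set is closed under inversion. Each $\Phi\in\cG(r)$ is the identity outside $\Lambda$ and, by Gronwall's lemma,
\begin{equation}\label{gron}
|\Phi-\mathrm{id}|_\infty+|\Phi'-I|_\infty\le Cr .
\end{equation}
We let $\Phi$ act on $X_\e$ by
$$
\Phi_\#u(x)=u\big(\e^{-1}\Phi^{-1}(\e x)\big).
$$
These changes of variables are uniformly bi-Lipschitz, and $v_0\le V\le C$ on $\Lambda$. Hence
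\begin{equation}\label{bdd}
\|\Phi_\#u\|_\e\le C\|u\|_\e\qquad\mbox{for all }\Phi\in\cG(1).
\end{equation}

Consider finite chains $u=u_0,u_1,\dots,u_n=v$ in $X_\e$. Any step may be taken at the cost $\|u_{j+1}-u_j\|_\e$. A step of the form $u_{j+1}=(\Phi^Y_t)_\#u_j$, with $Y\in\mathcal Y$, may instead be taken at the cost $|t|$. We define $d_\e(u,v)$ as the infimum of the total costs. The approximate solutions are the elements of
$$
\Sigma_\e(\delta)=\Big\{\sum_{i=1}^kU_i(\cdot-z_i/\e):\ U_i\in S_i,\ z_i\in K_i^\delta\Big\}.
$$

\begin{lem}\label{metric}
i) $d_\e$ is a complete metric on $X_\e$, and it induces the norm topology.

\noindent ii) For every $\rho>0$ there is $\delta\in(0,\rho)$, independent of $\e$, with the following property. If $d_\e(u,\Sigma_\e(\delta))\le3\delta$, then
\begin{equation}\label{rep}
u=\sum_{i=1}^kU_i(\cdot-z_i/\e)+e,\qquad U_i\in S_i,\quad z_i\in K_i^\rho,\quad\|e\|_\e\le\rho .
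\end{equation}
\end{lem}

\begin{proof}
Symmetry, the triangle inequality and $d_\e(u,v)\le\|u-v\|_\e$ are clear. Following a chain and using the linearity of $\Phi_\#$ together with \eqref{bdd}, we see that
\begin{equation}\label{chain}
d_\e(u,v)<r\le1\quad\Longrightarrow\quad\|v-\Phi_\#u\|_\e\le Cr\ \mbox{ for some }\Phi\in\cG(r).
\end{equation}
For fixed $\e$ and $u\in X_\e$ we claim that
\begin{equation}\label{orbit}
\lim_{r\to0}\sup_{\Phi\in\cG(r)}\|\Phi_\#u-u\|_\e=0,\qquad\{\Phi_\#u:\Phi\in\cG(1)\}\mbox{ is precompact in }X_\e .
\end{equation}
If $u\in C_c^\infty$, the functions $\Phi_\#u$ are supported in a fixed ball, are bounded in $C^1$, and tend to $u$ in $C^1$ as $r\to0$. This gives \eqref{orbit}. The general case follows by density and \eqref{bdd}.

By \eqref{chain} and \eqref{orbit}, $d_\e(u,u_n)\to0$ implies $\|u_n-u\|_\e\to0$. So $d_\e$ is a metric inducing the norm topology. If $(u_n)$ is $d_\e$-Cauchy, then for each $r$ a tail of the sequence lies within norm distance $Cr$ of a precompact set. Thus $(u_n)$ is totally bounded in norm. A subsequence converges in norm, hence for $d_\e$, and i) follows.

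For ii), \eqref{chain} gives $w=\sum U_i(\cdot-z_i/\e)\in\Sigma_\e(\delta)$ and $\Phi\in\cG(4\delta)$ with $\|u-\Phi_\#w\|_\e\le C\delta$. We have $\Phi(z_i)\in K_i^{C\delta}$ and
$$
\Phi_\#w=\sum_i(U_i\circ\Theta_i)(\cdot-\Phi(z_i)/\e),\qquad\Theta_i(x)=\frac{\Phi^{-1}(\e x+\Phi(z_i))-z_i}\e .
$$
By \eqref{gron}, $\Theta_i(0)=0$ and $|\Theta_i'-I|_\infty\le C\delta$, whatever $\e$ is. The argument used for \eqref{orbit} shows that $\|U\circ\Theta-U\|_{H^s}\to0$ as $\delta\to0$, uniformly over all such maps $\Theta$ and over $U$ in the compact set $S_i$. This gives \eqref{rep}, with the points $\Phi(z_i)$.
\end{proof}

By \eqref{bdd} and \eqref{orbit}, the map $(u,t)\mapsto(\Phi_t^Y)_\#u$ is continuous. It need not be differentiable in $t$, but the energy along it is. Indeed, the substitution $x\mapsto\e^{-1}\Phi^Y_t(\e x)$ moves all the dependence on $t$ to the kernel, the potential and the Jacobians. Differentiating under the integral sign gives
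$$
\frac d{dt}J_\e\big((\Phi^Y_t)_\#u\big)=\partial_YJ_\e\big((\Phi^Y_t)_\#u\big)\qquad\mbox{for every }u\in X_\e,
$$
where
$$
\partial_YJ_\e(u)=\frac12\iint\mathcal A_Y(\e x,\e y)|\nabla^su|^2+\frac12\int\dive(VY)(\e x)\,u^2-\int(\dive Y)(\e x)\,F(u)
$$
and $\mathcal A_Y$ is the bounded function
$$
\mathcal A_Y(x,y)=\dive Y(x)+\dive Y(y)-(N+2s)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}.
$$
We put
$$
\slope_\e(u)=\max\big\{\|J_\e'(u)\|,\ |\partial_YJ_\e(u)|\ (Y\in\mathcal Y)\big\},\qquad
\phi_\e^i(u)=\iint_{(\Lambda_i/\e)\times\R^N}|\nabla^su|^2-T_i .
$$

\begin{lem}\label{super}
Let $\e_n\to0$, $z_n^i\to x_i\in K_i^{\rho_0}$, $a_i=V(x_i)$ and $v_i\in H^s$. If $\|u_n-\sum_iv_i(\cdot-z_n^i/\e_n)\|_{\e_n}\to0$, then
$$
J_{\e_n}(u_n)\to\sum_iL_{a_i}(v_i),\qquad\phi^i_{\e_n}(u_n)\to[v_i]^2-T_i .
$$
Moreover, for each $i$ satisfying $(V_1)$,
$$
\partial_{\zeta_i\mathbf e_j}J_{\e_n}(u_n)\to\frac12\partial_jV(x_i)|v_i|_2^2,\qquad
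\partial_{\zeta_ix}J_{\e_n}(u_n)\to P_{a_i}(v_i)+\frac12x_i\cdot\nabla V(x_i)|v_i|_2^2 .
$$
\end{lem}

\begin{proof}
All these functionals are Lipschitz on bounded subsets of $X_\e$, uniformly in $\e$. So we may assume that $u_n=\sum v_i(\cdot-z^i_n/\e_n)$ and $v_i\in C_c^\infty$. For large $n$ the summands have disjoint supports in $\Lambda_{\e_n}$. Their images under $\nabla^s$ are translates of fixed functions of $L^2(\R^{2N})$ by vectors whose differences diverge, so the mixed terms in the double integrals tend to zero. The remaining terms converge by dominated convergence. Here we use that, near $(x_i,x_i)$, we have $\mathcal A_Y=0$ for $Y=\zeta_i\mathbf e_j$ and $\mathcal A_Y=N-2s$ for $Y=\zeta_ix$, and that both fields vanish near $x_l$ for $l\ne i$.
\end{proof}

We can now fix the neighborhood in which we work. Let
$$
2\theta=\min_i\min_{U\in S_i}|U|_{L^2(B_1)}>0 .
$$
Choose $\rho\in(0,\rho_0)$ so small that $C_*\rho^{2^*-2}\le1/8$, that $[e]\le\rho$ implies $\sup_y|e|_{L^2(B_1(y))}\le\theta/2$, and that
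\begin{equation}\label{flat}
\lambda_i(T_i-t)\ge c_i-\frac t{4k}\qquad\mbox{for }0\le t\le\rho^2<T_i,\quad i=1,\dots,k.
\end{equation}
The last requirement can be met because $\lambda_i'(T_i)=0$. Take $\delta$ from Lemma \ref{metric} ii), and set
$$
D_\e(u)=d_\e(u,\Sigma_\e(\delta)),\qquad\cN_\e=\{u\in X_\e:D_\e(u)\le3\delta\}.
$$
By \eqref{rep}, $\cN_\e$ is bounded in norm, uniformly in $\e$. For $u\in\cN_\e$ we define the centers of mass
$$
\beta_\e^i(u)=\frac{\int_{\Lambda_i/\e}\e y\,\varpi_u(y)\,dy}{\int_{\Lambda_i/\e}\varpi_u(y)\,dy},\qquad\varpi_u(y)=\big(|u|_{L^2(B_1(y))}-\theta\big)^+ .
$$
If $u$ is written as in \eqref{rep} and $\e$ is small, then $\varpi_u(z_i/\e)>0$. Also $\varpi_u=0$ outside $\bigcup B_{R}(z_i/\e)$ for some fixed $R$, by the compactness of the $S_i$. Hence $\beta_\e^i:\cN_\e\to\Lambda_i$ is well defined and continuous, and every representation \eqref{rep} satisfies
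\begin{equation}\label{bary}
|\beta^i_\e(u)-z_i|\le R\e .
\end{equation}

\begin{lem}\label{split}
Let $\e_n\to0$ and $u_n\in\cN_{\e_n}$, and let $z_n^i$ be points given by \eqref{rep}. Along a subsequence $z_n^i\to x_i\in K_i^\rho$, and there are $v_i\in H^s\setminus\{0\}$ with $u_n(\cdot+z^i_n/\e_n)\rightharpoonup v_i$ in $\cD^s$. With $a_i=V(x_i)$ and $r_n=u_n-\sum v_i(\cdot-z_n^i/\e_n)$, we have $\|r_n\|_{\e_n}\to\varrho\le\rho$ and
\begin{gather}
J_{\e_n}(u_n)\ge\sum_iL_{a_i}(v_i)+\frac{\varrho^2}4+o(1),\qquad J'_{\e_n}(u_n)r_n\ge\frac34\varrho^2+o(1),\label{s1}\\
o(1)\le\phi^i_{\e_n}(u_n)+T_i-[v_i]^2\le\varrho^2+o(1).\label{s2}
\end{gather}
\end{lem}

\begin{proof}
Write $y_n^i=z_n^i/\e_n$ and $u_n=\sum U_n^i(\cdot-y_n^i)+e_n$ as in \eqref{rep}. We may assume that $z_n^i\to x_i$, that $U^i_n\to U^i$ in $S_i$, and that the weak limits $v_i$ and the limit $\varrho$ exist. Fatou's lemma gives $a_i|v_i|_2^2\le C$, so $v_i\in H^s$. Since $v_i-U^i$ is the weak limit of $e_n(\cdot+y_n^i)$, we have $[v_i-U^i]\le\rho$. So $v_i\ne0$, by the choice of $\rho$.

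We have $r_n(\cdot+y_n^i)\to0$ weakly in $\cD^s$ and strongly in $L^2_{loc}$. Therefore, for every $v\in H^s$, the functions $v_n=v(\cdot-y_n^i)$ satisfy
\begin{equation}\label{orth}
\int\big(W_{\e_n}|v_n|+|v_n|^{2^*-1}\big)|r_n|\to0,\qquad\iint\nabla^sv_n\,\nabla^sr_n\to0,\qquad(v_n,r_n)_{\e_n}\to0 .
\end{equation}
This is clear for $v\in C_c^\infty$, and follows in general from density and \eqref{hardy}. As $r_n-e_n=\sum(U_n^i-v_i)(\cdot-y_n^i)$, we get $\|r_n\|_{\e_n}^2=(r_n,e_n)_{\e_n}+o(1)$. Hence $\varrho\le\rho$.

Put $w_n=u_n-r_n$. By \eqref{cross}, \eqref{orth} and the choice of $\rho$, both
$$
\int|G_{\e_n}(x,u_n)-G_{\e_n}(x,w_n)|\qquad\mbox{and}\qquad\int|g_{\e_n}(x,u_n)r_n|
$$
are at most $\varrho^2/4+o(1)$. Since $(w_n,r_n)_{\e_n}\to0$, and $J_{\e_n}(w_n)\to\sum L_{a_i}(v_i)$ by Lemma \ref{super}, we obtain \eqref{s1}.

Finally, the product of $\nabla^sw_n$ with the indicator of $(\Lambda_i/\e_n)\times\R^N$ differs from $\nabla^s(v_i(\cdot-y_n^i))$ by $o(1)$ in $L^2(\R^{2N})$. With \eqref{orth}, this gives
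$$
\phi^i_{\e_n}(u_n)+T_i=[v_i]^2+\iint_{(\Lambda_i/\e_n)\times\R^N}|\nabla^sr_n|^2+o(1),
$$
and \eqref{s2} follows.
\end{proof}

\begin{lem}\label{compact}
Let $\e_n\to0$ and $u_n\in\cN_{\e_n}$, with $\slope_{\e_n}(u_n)\to0$ and $\limsup J_{\e_n}(u_n)\le c_*$. Along a subsequence, there are $U_i\in S_i$ and $z_n^i\to x_i\in K_i$ such that
$$
\Big\|u_n-\sum_iU_i(\cdot-z_n^i/\e_n)\Big\|_{\e_n}\to0 .
$$
\end{lem}

\begin{proof}
Apply Lemma \ref{split}. By \eqref{s1}, $\varrho=0$ and $\sum L_{a_i}(v_i)\le c_*$. Testing $J'_{\e_n}(u_n)$ with $\varphi(\cdot-z_n^i/\e_n)$, $\varphi\in C_c^\infty$, shows that $v_i$ solves \eqref{lim} with $a=a_i$.

If $i$ satisfies $(V_1)$, then Lemma \ref{super} gives first $\nabla V(x_i)=0$ and then $P_{a_i}(v_i)=0$. Thus, under either $(V_1)$ or $(V_2)$, we have $a_i\ge m_i$, with equality only if $x_i\in K_i$, and Lemma \ref{limit} ii) applies to $v_i$. It gives $L_{a_i}(v_i)\ge c_i$ for all $i$, so equality holds for all $i$. Hence $x_i\in K_i$ and $v_i=U_i(\cdot-\bar y_i)$ with $U_i\in S_i$. It remains to replace $z_n^i$ by $z^i_n+\e_n\bar y_i$.
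\end{proof}

\begin{cor}\label{annulus}
There are $\nu,\tau_0>0$ such that, for all small $\e$,
$$
\slope_\e(u)>\nu\qquad\mbox{whenever}\quad2\delta\le D_\e(u)\le3\delta\quad\mbox{and}\quad J_\e(u)\le c_*+\tau_0 .
$$
\end{cor}

\begin{proof}
Otherwise there is a sequence as in Lemma \ref{compact} with $D_{\e_n}(u_n)\ge2\delta$. But that lemma gives $D_{\e_n}(u_n)\to0$ along a subsequence.
\end{proof}

We turn to the linking structure. Products of pairs are defined by $(A,B)\times(A',B')=(A\times A',\,(B\times A')\cup(A\times B'))$. Consider the pair of open sets
$$
(M,M_0)=(\Lambda_1,\Lambda_1^-)\times\dots\times(\Lambda_k,\Lambda_k^-)\times(\R^k,\R^k\setminus\{0\}),\qquad\Lambda_i^-=\Lambda_i\cap\{V<m_i\},
$$
and the continuous map
$$
\Gamma_\e=(\beta_\e^1,\dots,\beta_\e^k,\phi_\e^1,\dots,\phi_\e^k):\cN_\e\to M .
$$

\begin{lem}\label{lower}
Let $\tau>0$. For small $\e$, if $u\in\cN_\e$ and $J_\e(u)<c_*-\tau/2$, then $\Gamma_\e(u)\in M_0$.
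\end{lem}

\begin{proof}
Let $\e_n\to0$ and $u_n\in\cN_{\e_n}$ with $\Gamma_{\e_n}(u_n)\notin M_0$. This means that $V(\beta^i_{\e_n}(u_n))\ge m_i$ and $\phi_{\e_n}^i(u_n)=0$ for all $i$. Apply Lemma \ref{split}. By \eqref{bary} we have $a_i\ge m_i$, and by \eqref{s2} we have $0\le T_i-[v_i]^2\le\varrho^2$. So \eqref{Llambda} and \eqref{flat} give
$$
L_{a_i}(v_i)\ge L_{m_i}(v_i)\ge c_i-\frac{\varrho^2}{4k}.
$$
By \eqref{s1}, $\liminf J_{\e_n}(u_n)\ge c_*$ along the subsequence. This proves the lemma.
\end{proof}

Let $\xi_i\in H^*(\Lambda_i,\Lambda_i^-)$ be the class $\xi$ of \eqref{ell} for $K_i$, and let $\pi_i\in H^*(\Lambda_i,\Lambda_i^-)$ be the whole product appearing there.

\begin{lem}\label{cycle}
There is $\mu>0$ with the following property. For each $i$ and each $\tau'>0$ there are compact sets $B_i\subset A_i\subset K_i^\delta$ and a class $\mathfrak z_i\in H_*(A_i,B_i)$ such that
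$$
V\le m_i+\tau'\ \mbox{ on }A_i,\qquad V\le m_i-\mu\ \mbox{ on }B_i,
$$
and $\pi_i$ does not vanish on the image of $\mathfrak z_i$ in $H_*(\Lambda_i,\Lambda_i^-)$.
\end{lem}

\begin{proof}
It suffices to find $\mu$ for each $i$ separately. Let $O=\{\dist(\cdot,K_i)<\delta/2,\ V<m_i+\tau'\}$. We use field coefficients, so \eqref{ell} gives a relative singular cycle $\mathfrak z$ of $(O,O^-)$ on which $\pi_i$ is nonzero. Let $B'\subset O^-$ be the compact support of $\partial\mathfrak z$. Under $(V_2)$ it is empty, and we take for $A_i$ the support of $\mathfrak z$, with $B_i=\emptyset$.

Under $(V_1)$, choose $\mu>0$, independent of $\tau'$, such that
$$
|\nabla V|\ge8\mu\quad\mbox{on}\quad\{\delta/2\le\dist(\cdot,K_i)\le\delta,\ V\le m_i\}.
$$
Since $\nabla V\ne0$ on $\Lambda_i^-$, there is a smooth field $Y_0$ on $\Lambda_i^-$ with $|Y_0|\le1$ and $Y_0\cdot\nabla V\ge|\nabla V|/2$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[m_i-\mu,\infty)$ and to $0$ on $(-\infty,m_i-3\mu/2]$. Follow the flow of $-\chi(V)Y_0$ starting from $B'$.

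Along an orbit $V$ decreases by less than $3\mu/2$, while going from distance $\delta/2$ to distance $\delta$ from $K_i$ would decrease it by at least $2\mu$. So the orbits stay in the compact set $K_i^\delta\cap\{V\le\max_{B'}V\}$, where $|\nabla V|$ has a positive lower bound. Hence the flow carries $B'$ into $\{V\le m_i-\mu\}$ in finite time. Adding to $\mathfrak z$ the chain swept out by $\partial\mathfrak z$ does not change its class in $H_*(\Lambda_i,\Lambda_i^-)$. We take for $A_i$ and $B_i$ the supports of the new chain and of its boundary.
\end{proof}

We need one result of metric critical point theory. Let $J$ be a continuous function on a complete metric space $(Z,d)$. The \emph{weak slope} $|dJ|(u)$ is the supremum of the numbers $\varsigma\ge0$ for which there are a neighborhood $\mathcal U$ of $u$, a number $r>0$, and a continuous map $H:\mathcal U\times[0,r]\to Z$ with
\begin{equation}\label{ws}
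d(H(v,t),v)\le t,\qquad J(H(v,t))\le J(v)-\varsigma t .
\end{equation}
Put $\mathrm{Cr}_c=\{u:J(u)=c,\ |dJ|(u)=0\}$.

\medskip
\noindent\textbf{Deformation Theorem} (\cite[Theorem 2.14]{CDM}). \emph{Suppose that every sequence with $J(u_n)\to c$ and $|dJ|(u_n)\to0$ has a convergent subsequence. Let $\mathcal O$ be a neighborhood of $\mathrm{Cr}_c$, where $\mathcal O=\emptyset$ is allowed if $\mathrm{Cr}_c=\emptyset$. Then for all small $r>0$ there is a continuous map $H:Z\times[0,1]\to Z$ such that $H(u,0)=u$, $J(H(u,t))\le J(u)$, and $J(H(u,1))\le c-r$ whenever $J(u)\le c+r$ and $u\notin\mathcal O$.}

\begin{thm}\label{aux}
For every $\tau>0$ there is $\e(\tau)>0$ such that, for $\e<\e(\tau)$, the functional $J_\e$ has at least $\ell$ critical points in $\cN_\e\cap\{J_\e\le c_*+\tau\}$.
\end{thm}

\begin{proof}
Fix $U_i\in S_i$ and an interval $I=[1-t_0,1+t_0]$. For $z\in\prod K_i^\delta$ and $t\in I^k$ put
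$$
\gamma_\e(z,t)=\sum_iU_i\Big(\frac{\cdot-z_i/\e}{t_i}\Big).
$$
We take $t_0>0$ so small, independently of $\e$, that $\|\gamma_\e(z,t)-\sum U_i(\cdot-z_i/\e)\|_\e\le\delta$. In particular $D_\e\circ\gamma_\e\le\delta$. By Lemma \ref{super} and \eqref{bary}, as $\e\to0$ and uniformly in $(z,t)$,
\begin{align}
J_\e(\gamma_\e(z,t))&\to\sum_i\Big(\lambda_i(t_i^{N-2s}T_i)+\frac12\big(V(z_i)-m_i\big)t_i^N|U_i|_2^2\Big),\label{g1}\\
\Gamma_\e(\gamma_\e(z,t))&\to\Gamma_0(z,t):=\big(z,\ (t_1^{N-2s}-1)T_1,\dots,(t_k^{N-2s}-1)T_k\big).\label{g2}
\end{align}
With the sets of Lemma \ref{cycle}, let
$$
(Q,Q_0)=(A_1,B_1)\times\dots\times(A_k,B_k)\times(I^k,\partial I^k).
$$
The limit in \eqref{g1} is at most $c_*+C\tau'$ on $Q$ and at most $c_*-\mu'+C\tau'$ on $Q_0$, where $C$ and $\mu'>0$ do not depend on $\tau'$. We may assume that $\tau\le\min\{\tau_0,\nu\delta/3,\mu'/2\}$, and we choose $\tau'$ with $C\tau'\le\tau/2$. Then, for small $\e$,
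\begin{equation}\label{levels}
J_\e\circ\gamma_\e\le c_*+\tau\ \mbox{ on }Q,\qquad J_\e\circ\gamma_\e<b:=c_*-\tau\ \mbox{ on }Q_0 .
\end{equation}
Define
$$
Z=\big\{u\in X_\e:\ \max\{J_\e(u),c_*-2\tau\}+\nu\,(D_\e(u)-2\delta)^+\le c_*+\tau\big\}.
$$
This set is closed, hence complete for $d_\e$. It contains $\gamma_\e(Q)$, and it lies in $\cN_\e$ because $3\tau\le\nu\delta$. Let $J$ be the restriction of $J_\e$ to $(Z,d_\e)$, and write $Z^c=\{u\in Z:J(u)<c\}$.

\begin{claim}\label{cl1}
If $u\in Z$ and $J(u)>c_*-2\tau$, then $|dJ|(u)\ge\slope_\e(u)$.
\end{claim}

Let $0<\varsigma<\slope_\e(u)$. If $D_\e(u)\ge2\delta$, Corollary \ref{annulus} allows us to assume also that $\varsigma>\nu$. Either $J_\e'(u)\varphi<-\varsigma$ for some unit vector $\varphi$, or $\pm\partial_YJ_\e(u)<-\varsigma$ for some $Y\in\mathcal Y$ and some choice of sign. Accordingly, put $H(v,t)=v+t\varphi$ or $H(v,t)=(\Phi^Y_{\pm t})_\#v$. By the continuity of $J_\e'$ and $\partial_YJ_\e$, and the definition of $d_\e$, the inequalities \eqref{ws} hold for $v$ near $u$ and small $t\ge0$. Also $J_\e(H(v,t))>c_*-2\tau$ for such $v$ and $t$.

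It remains to see that $H(v,t)\in Z$ when $v\in Z$. If $D_\e(u)<2\delta$, the second term in the definition of $Z$ vanishes near $u$, and the first one decreases. Otherwise the second term grows by at most $\nu t$, while the first decreases by at least $\varsigma t\ge\nu t$. The claim is proved.

\medskip
By Claim \ref{cl1} and Lemma \ref{PS}, the Deformation Theorem applies at every level $c>c_*-2\tau$, and $\mathrm{Cr}_c$ consists of critical points of $J_\e$.

Let $\iota$ generate $H^k(\R^k,\R^k\setminus\{0\})$. Let $\Omega_1,\dots,\Omega_{\ell-1}\in H^*(M)$ be the pullbacks, under the projections, of all the classes $\omega$ in \eqref{ell} for $K_1,\dots,K_k$. By Lemma \ref{lower}, $\Gamma_\e$ maps $Z^{c_*-\tau/2}\supset Z^b$ into $M_0$. So we may define
$$
\Xi_j=\Gamma_\e^*\big((\xi_1\times\dots\times\xi_k\times\iota)\smile\Omega_1\smile\dots\smile\Omega_{j-1}\big)\in H^*(Z,Z^b),\qquad j=1,\dots,\ell,
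$$
and these classes vanish on $(Z^{c_*-\tau/2},Z^b)$.

\begin{claim}\label{cl2}
$\Xi_\ell\ne0$ for small $\e$.
\end{claim}

By \eqref{levels}, $\gamma_\e$ maps $(Q,Q_0)$ into $(Z,Z^b)$. The map $\Gamma_0$ sends the compact pair $(Q,Q_0)$ into the open pair $(M,M_0)$. By \eqref{g2}, the linear homotopy between $\Gamma_\e\circ\gamma_\e$ and $\Gamma_0$ is a homotopy of maps of pairs when $\e$ is small. Hence
$$
\gamma_\e^*\Xi_\ell=\pm\Gamma_0^*(\pi_1\times\dots\times\pi_k\times\iota).
$$
The last $k$ components of $\Gamma_0$ define a map $(I^k,\partial I^k)\to(\R^k,\R^k\setminus\{0\})$ of degree one. So, by Lemma \ref{cycle}, this class is nonzero on $\mathfrak z_1\times\dots\times\mathfrak z_k\times[I^k]$. The claim is proved.

\medskip
Now put
$$
\bar c_j=\sup\{c\ge b:\ \Xi_j|_{(Z^c,Z^b)}=0\}.
$$
By Claim \ref{cl2}, $c_*-\tau/2\le\bar c_1\le\dots\le\bar c_\ell\le c_*+\tau$. Let $c=\bar c_j$, and let $\mathcal O$ be a closed neighborhood of $\mathrm{Cr}_c$ disjoint from $Z^b$. For small $r$, the Deformation Theorem shows that the inclusion of $(Z^{c+r}\setminus\mathcal O,Z^b)$ in $(Z,Z^b)$ is homotopic to a map into $(Z^{c-r/2},Z^b)$. Therefore
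\begin{equation}\label{vanish}
\Xi_j|_{(Z^{c+r}\setminus\mathcal O,\,Z^b)}=0 .
\end{equation}
If $\mathrm{Cr}_c$ were empty, we could take $\mathcal O=\emptyset$ and contradict the definition of $\bar c_j$. So every $\bar c_j$ is a critical value.

Suppose that $\bar c_j=\bar c_{j+1}=c$ and that $\mathrm{Cr}_c$ is finite. Cover $\Gamma_\e(\mathrm{Cr}_c)$ by disjoint open balls in $M$, let $\mathcal O'\subset Z$ be the preimage of their union, and choose $\mathcal O\subset\mathcal O'$. Since $\Omega_j$ has positive degree, $\Gamma_\e^*\Omega_j$ vanishes on $\mathcal O'$. So its restriction to $Z^{c+r}$ comes from $H^*(Z^{c+r},Z^{c+r}\cap\mathcal O')$. By \eqref{vanish}, the restriction of $\Xi_j$ to $(Z^{c+r},Z^b)$ comes from $H^*(Z^{c+r},Z^{c+r}\setminus\mathcal O)$. The open sets $Z^{c+r}\cap\mathcal O'$ and $Z^{c+r}\setminus\mathcal O$ cover $Z^{c+r}$. Hence the product $\Xi_{j+1}$ vanishes on $(Z^{c+r},Z^b)$, contrary to $\bar c_{j+1}=c$.

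Thus either the values $\bar c_1,\dots,\bar c_\ell$ are distinct, or $Z$ contains infinitely many critical points of $J_\e$.
\end{proof}

By Theorem \ref{aux} there are numbers $\tau_\e\to0$ such that, for small $\e$, the set
$$
\mathcal C_\e=\{u\in\cN_\e:\ J_\e'(u)=0,\ \partial_YJ_\e(u)=0\ (Y\in\mathcal Y),\ J_\e(u)\le c_*+\tau_\e\}
$$
has at least $\ell$ elements. Indeed, the points found in its proof have zero weak slope, so they satisfy $\slope_\e=0$ by Claim \ref{cl1}. By Lemma \ref{compact}, each $u\in\mathcal C_\e$ can be written as
\begin{equation}\label{final}
u=\sum_iU_i(\cdot-z_i/\e)+e,\qquad U_i\in S_i,\qquad\dist(z_i,K_i)+\|e\|_\e\to0\ \mbox{ as }\e\to0 .
\end{equation}
Here and below, limits and constants are uniform over $u\in\mathcal C_\e$. It remains to show that these functions solve $(P_\e)'$.

\begin{lem}\label{unif}
The functions $u\in\mathcal C_\e$ are positive, continuous and uniformly bounded, and $|e|_\infty\to0$ in \eqref{final}. Moreover, $U(x)\to0$ as $|x|\to\infty$, uniformly for $U\in S_i$.
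\end{lem}

\begin{proof}
Testing $(AP)$ with $\min\{u,0\}$ gives $u\ge0$. Given $\eta>0$, by $(f_2)$ there is $M_\eta$ with $|g_\e(x,t)|\le\eta t^{2^*-1}$ for $t\ge M_\eta$. Put $w_j=(u-M_\eta(2-2^{-j}))^+$. Where $w_{j+1}>0$ we have $u\le2^{j+2}w_j$. Testing $(AP)$ with $w_{j+1}$, we get
$$
|w_{j+1}|_{2^*}^2\le C[w_{j+1}]^2\le C\eta\int u^{2^*-1}w_{j+1}\le C\eta\,2^{(2^*-1)j}|w_j|_{2^*}^{2^*},
$$
with $C$ independent of $\eta$. Since $|w_0|_{2^*}\le|u|_{2^*}\le C$ and $2^*>2$, this recursion gives $|w_j|_{2^*}\to0$ once $\eta$ is fixed small enough. So $u\le2M_\eta$, and consequently $|g_\e(x,u)|\le Cu$.

For a large constant $A$, the function $\chi=(A-V(\e x))u+g_\e(x,u)$ satisfies $u\le\chi\le Cu$, and $(-\Delta)^su+Au=\chi$. Let $\mathcal K=\int_0^\infty e^{-At}p_t\,dt$ be the kernel of $((-\Delta)^s+A)^{-1}$, where $p_t$ is the fractional heat kernel. It is positive and integrable. Testing the equation with $\mathcal K*\varphi$, $\varphi\in C_c^\infty$, gives $u=\mathcal K*\chi$. Since $u\ne0$, it follows that $u>0$. Also
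$$
|u(x+y)-u(x)|\le C|\mathcal K(\cdot+y)-\mathcal K|_1 .
$$
The same argument applies to the elements of $S_i$, which solve \eqref{lim}. Thus the functions $u$, $U$ and $e$ have a common modulus of continuity. The remaining assertions follow, because $|e|_{2^*}\to0$ and $S_i$ is compact in $L^2$.
\end{proof}

\begin{lem}\label{barrier}
For small $\e$, every $u\in\mathcal C_\e$ satisfies
$$
u(x)\le C\sum_i\jb{x-z_i/\e}^{-N-2s}+C\e^N\Psi_\e(x).
$$
In case {\rm(a)} the last term can be omitted.
\end{lem}

\begin{proof}
Fix $\eta\in(0,c_0/2]$ so small that $\eta W_\e\le v_0/2$ and $\eta\int W_\e w^2\le\frac12\|w\|_\e^2$ for all $w\in X_\e$. Put $a(x)=|g_\e(x,u)|/u$. There is $R>0$ such that, for small $\e$,
$$
a\le\eta W_\e\qquad\mbox{outside }\mathcal B=\bigcup_iB_R(z_i/\e).
$$
In $\Lambda_\e$ this follows from $(f_1)$ and Lemma \ref{unif}. Outside $\Lambda_\e$ it follows from Lemma \ref{weights} i).

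By \eqref{BV} we can fix $\vartheta>0$ so small that $q(x)=\sum_i\jb{\vartheta(x-z_i/\e)}^{-N-2s}$ satisfies $(-\Delta)^sq\ge-\frac{v_0}2q$. Let $\mathcal L=(-\Delta)^s+V(\e x)-a(x)$. Outside $\mathcal B$ we have, using Lemma \ref{weights} ii),
$$
\mathcal Lq\ge(V(\e x)-v_0)\,q,\qquad\mathcal L\Psi_\e\ge\frac{c_0}2W_\e\Psi_\e .
$$
The factor $V(\e x)-v_0$ is nonnegative in $\Lambda_\e$, and everywhere in case (a). Outside $\Lambda_\e$ we have $\jb{\e x}\le C|\e x-z_i|$, so
\begin{equation}\label{qout}
q\le C\e^{N+2s}\jb{\e x}^{-N-2s}\le C\e^NW_\e\Psi_\e\qquad\mbox{outside }\Lambda_\e .
\end{equation}
Hence there is $A\geq0$, independent of $\e$ and equal to zero in case (a), such that $\psi=q+A\e^N\Psi_\e$ satisfies $\mathcal L\psi\ge0$ outside $\mathcal B$. Since $\sigma>(N-2s)/2$, we have $\psi\in L^{2^*}$ and $(-\Delta)^s\psi\in L^{2N/(N+2s)}$, so $\psi\in\cD^s$.

By Lemma \ref{unif}, $u\le C_1\psi$ on $\mathcal B$ with $C_1$ independent of $\e$. The function $w=(u-C_1\psi)^+$ belongs to $X_\e$ and vanishes on $\mathcal B$. Test the inequalities $\mathcal Lu\le0$ and $\mathcal L\psi\ge0$ with $w$. All the integrals are finite, because $C_1\psi\le u$ where $w>0$. We obtain
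$$
\|w\|_\e^2\le\int aw^2\le\eta\int W_\e w^2\le\frac12\|w\|_\e^2 .
$$
Thus $w=0$.
\end{proof}

\begin{cor}\label{orig}
For small $\e$, every $u\in\mathcal C_\e$ solves $(P_\e)'$.
\end{cor}

\begin{proof}
Since $W_\e\le C$, Lemma \ref{barrier} and \eqref{qout} give $u\le C\e^N\Psi_\e=C\e^{2s}b_\e\le b_\e$ outside $\Lambda_\e$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For small $\e$ the set $\mathcal C_\e$ has at least $\ell$ elements. By Lemma \ref{unif} and Corollary \ref{orig}, each $u\in\mathcal C_\e$ gives a positive solution $u_\e(x)=u(x/\e)$ of $(P_\e)$. Take $x^i_\e=z_i$ and $U_\e^i=U_i$ from \eqref{final}. Then \eqref{conc} follows from \eqref{final} and Lemma \ref{unif}, and \eqref{decay} follows from Lemma \ref{barrier}.

Let $k=1$, and let $x_\e$ be a global maximum point of $u_\e$. Since $|U^1_\e|_{L^2(B_1)}\ge2\theta$, \eqref{conc} shows that $u_\e(x_\e)$ stays away from zero. By \eqref{decay}, $|x_\e-x_\e^1|\le C\e$. Hence $\dist(x_\e,K_1)\to0$ and $V(x_\e)\to m_1$. \qed

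\bigskip
We finish by checking the examples given before Theorem \ref{main}.

If $K$ is the bottom of a well, then $O^-=\emptyset$ for small $O$. The direct limit of the rings $H^*(O)$ is the Alexander--Spanier cohomology of $K$, so $\ell(K)=\cupl(K)+1$.

If $K$ is a strict local maximum set, then $O^-=O\setminus K$ for small $O$. By excision, the groups $H^N(O,O^-)$ are all identified, through restriction, with $H^N(\R^N,\R^N\setminus K)\ne0$.

If $K$ is a nondegenerate critical manifold, the Morse--Bott lemma identifies $H^*(O,O^-)$, for small tubular neighborhoods $O$, with the cohomology of the negative bundle relative to the complement of its zero section. Over $\mathbb Z_2$ this is the free $H^*(K)$-module generated by the Thom class. So $\ell(K)=\cupl(K)+1$.

Finally, let $x_0$ be an isolated critical point, let $E=\{V\le m\}$, and let $\xi_0$ be a nonzero element of the critical groups $H^*(E,E\setminus\{x_0\})$. As in the second deformation lemma (see \cite{Chang}), a descending pseudo-gradient flow stopped at the level $m$ defines a continuous map $r:O\to E$ on a small ball $O$ about $x_0$, with $r=\mathrm{id}$ on $O\cap E$. Put $\xi=r^*\xi_0\in H^*(O,O^-)$. For an open set $O_1$ with $x_0\in O_1\subset O$, the inclusion $(O_1\cap E,O_1^-)\subset(E,E\setminus\{x_0\})$ induces an isomorphism in cohomology. This follows from excision, and from the fact that the flow pushes any compact subset of $(O_1\cap E)\setminus\{x_0\}$ into $O_1^-$ in an arbitrarily short time. So $\xi$ is nonzero on $(O_1\cap E,O_1^-)$, hence on $(O_1,O_1^-)$. Classes of positive degree vanish on small balls, and therefore $\ell(\{x_0\})=1$.

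\end{document}
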